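\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\epsilon}

\begin{document}

\title[Existence and uniqueness from one estimate]{Differential equations
driven by rough paths: existence and uniqueness from one estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 60L20; Secondary 34A12, 60H10}

\begin{abstract}
For a driving path of finite $p$-variation, $1\leq p<3$, Davie proved that
$dy=f(y)dx$ has a solution if $f\in C^{\gamma-1}$ with $\gamma>p$, and only
one if $f\in C^p$. We give a short proof of these results, and of the
convergence of the Euler approximations, from a single estimate for a single
path. Uniqueness, including the borderline case, follows by applying the
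estimate which gives existence to a rescaled system.
\end{abstract}

\maketitle

\section{Introduction}\label{int}

Davie \cite{da} showed how discrete approximation can be used to solve the
equations
\begin{equation}\label{eq}
dy=\sum_{j=1}^df_j(y)dx^j,\qquad y(0)=y_0\in\R^n
\end{equation}
of Lyons' theory \cite{ly}, when $x$ has finite $p$-variation and $p<3$. His
main result has three parts. Solutions exist, up to a possible explosion, if
$f\in C^{\gamma-1}$ with $\gamma>p$. They are unique if $f\in C^\gamma$ with
$\gamma\geq p$. The Euler approximations, with a second order term when
$p\geq2$, converge if $f\in C^\gamma$ with $\gamma>p$. Examples in \cite{da}
show that the thresholds for existence and uniqueness cannot in general be
lowered.

The usual proofs, by fixed points \cite{ly,gu,fh}, by discrete estimates
\cite{cgz,fv} or by approximate flows \cite{ba,bl}, contain two analyses. One
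bounds a solution. The other, which is longer, bounds the difference of two
solutions or the derivative of the flow. For $\gamma>p$ Davie shortens the
second by applying the first to the linearised scheme, but for $\gamma=p$ he
needs a separate and more delicate argument.

Here the second analysis is removed for all $\gamma\geq p$. If $y$ and
$\tilde y$ are solutions, then $(y,v)$, where $v=(\tilde y-y)/\E$, solves an
equation of the same form with coefficients
\[\left(f(y),\ \frac{f(y+\E v)-f(y)}{\E}\right).\]
Uniformly in $\E$, these have one derivative fewer than $f$, and one derivative
is just the gap between the hypotheses for uniqueness and for existence. So the
modulus of continuity found in the existence proof limits the speed at which
$|\tilde y-y|$ can grow from $\E/2$ to $\E$. To include $f\in C^p$ we need only
know that the constant in that modulus is $O((\gamma-p)^{-1})$.

Section \ref{ex} contains the statements, the basic estimate and the proof of
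existence. Uniqueness and convergence are proved in section \ref{un}, which
ends with a comparison with earlier proofs and an account of the ideas borrowed
from them. The cases $p<2$ and $p\geq2$ are treated together, and nothing is
assumed beyond Taylor's formula and the Arzel\`a--Ascoli theorem. Section
\ref{ra}, which is not needed for the theorems, recovers Davie's rate of
convergence.

\medskip\noindent
{\bf Notation.}

Fix $1\leq p<3$ and let $N\in\{1,2\}$ be the integer part of $p$. Let $\omega$
be continuous and nondecreasing on $[0,T]$, and write
$\omega(s,t)=\omega(t)-\omega(s)$ and $x(s,t)=x(t)-x(s)$. The path
$x:[0,T]\to\R^d$ satisfies $|x(s,t)|\leq\omega(s,t)^{1/p}$ for $s\leq t$. If
$N=2$ we are also given numbers $A^{rj}(s,t)$, $1\leq r,j\leq d$, with
$|A^{rj}(s,t)|\leq\omega(s,t)^{2/p}$ and
\begin{equation}\label{chen}
A^{rj}(s,u)=A^{rj}(s,t)+A^{rj}(t,u)+x^r(s,t)x^j(t,u)\qquad(s\leq t\leq u).
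\end{equation}
These conditions make $A$ continuous in $(s,t)$. Repeated indices $r,j$ are
summed.

Let $\rho=m+\alpha$ with $m\geq0$ an integer and $0<\alpha\leq1$. As in
\cite{da}, $f\in C^\rho$ means that $f$ is $m$ times differentiable and $D^mf$
is locally H\"older with exponent $\alpha$. Thus $C^1$ means locally Lipschitz,
and $C^2$ means that $Df$ is locally Lipschitz. The compactly supported members
form $C_0^\rho$. We write $\|f\|_\rho$ for the largest of
$\sup|f|,\dots,\sup|D^mf|$ and the global $\alpha$-H\"older constant of $D^mf$.

\section{Existence when $\gamma>p$}\label{ex}

Put $g_{rj}=(Df_j)f_r$ and
\[\Phi_{st}(a)=a+f_j(a)x^j(s,t)+g_{rj}(a)A^{rj}(s,t),\]
where, here and below, all terms containing $g$ are omitted if $N=1$. The
{\em remainder} of a function $y$, defined on any subset of $[0,T]$, is
\[J(s,t)=y(t)-\Phi_{st}(y(s))\qquad(s\leq t).\]
We use Davie's notion of solution.

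\begin{defn}\label{sol}
A function $y$ on a compact interval is a {\em solution} for $f$ if
\[|J(s,t)|\leq\theta(\tilde\omega(t)-\tilde\omega(s))\qquad(s<t)\]
for some continuous nondecreasing $\tilde\omega$ and some $\theta\geq0$ with
$\theta(0)=0$ and $\theta(\delta)=o(\delta)$ as $\delta\to0$. A solution on
$[0,\tau)$ is one on each compact subinterval. It solves (\ref{eq}) if also
$y(0)=y_0$.
\end{defn}

Letting $s$ run through a fine finite grid shows that a solution on a compact
interval is bounded, and it is then clearly continuous. The {\em Euler
approximation} on a partition $t_0<\dots<t_K$ is given by
$y_{k+1}=\Phi_{t_kt_{k+1}}(y_k)$. In other words, the function $t_k\mapsto y_k$
has $J(t_k,t_{k+1})=0$ for all $k$.

\begin{thm}\label{thE}
Suppose $p<\gamma\leq N+1$ and $f\in C^{\gamma-1}$. For every $y_0$, equation
(\ref{eq}) has a solution on an interval $[0,\tau)$, $0<\tau\leq T$, such that
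either $\tau=T$ or $|y(t)|\to\infty$ as $t\to\tau$.
\end{thm}

If $f\in C^p$ then $f\in C^N$, so this theorem applies with $\gamma=N+1$.

\begin{thm}\label{thU}
Suppose $f\in C^p$, and let $y$ solve (\ref{eq}) on $[0,t]$.

(a) There is no other solution of (\ref{eq}) on $[0,t]$.

(b) The Euler approximations starting at $y_0$ satisfy
$\max_k|y_k-y(t_k)|\to0$ as the mesh of the partition $0=t_0<\dots<t_K=t$ tends
to $0$.
\end{thm}

Since $C^\gamma\subset C^p$ for $\gamma\geq p$, these statements contain
Theorems 2.2, 2.3, 3.2, 3.3 and 3.6 of \cite{da}. They include the borderline
case for $p<2$, whose proof is omitted there.

\medskip\noindent
{\bf The discrete estimate.}

Suppose $p<\gamma\leq N+1$ and $\|f\|_{\gamma-1}\leq B$. In the next three
lemmas $C$ denotes constants which depend only on $n,d,p,\omega(0,T)$ and $B$.
In particular {\em they do not depend on $\gamma$}. Put
$\kappa=\min(1,\gamma-1)$.

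\begin{lemma}\label{three}
Let $s\leq t\leq u$ and $\omega(s,u)^{1/p}\leq h\leq\omega(0,T)^{1/p}$. For
arbitrary values $y(s),y(t),y(u)$,
\[|J(s,u)|\leq(1+C\kappa h^\kappa)|J(s,t)|+|J(t,u)|+Ch^\gamma.\]
\end{lemma}

\begin{proof}
Write $a=y(s)$, $b=y(t)$, $e=|J(s,t)|$ and $\beta=\gamma-N\in(0,1]$. By
(\ref{chen}),
\begin{equation}\label{id}
\begin{split}
J(s,u)-J(s,t)-J(t,u)={}&\{f_j(b)-f_j(a)-g_{rj}(a)x^r(s,t)\}x^j(t,u)\\
&+\{g_{rj}(b)-g_{rj}(a)\}A^{rj}(t,u).
\end{split}
\end{equation}
This vanishes if $h=0$, so let $h>0$. We have $|b-a|\leq Ch+e$, and the
inequality $w^\beta\leq1+\beta w$, with $w=|b-a|/h$, gives
\begin{equation}\label{conc}
h^N|b-a|^\beta\leq Ch^\gamma+\beta h^{\gamma-1}e.
\end{equation}
If $N=1$, then (\ref{id}) is bounded by $Ch|b-a|^\beta$ and
$\beta=\gamma-1=\kappa$, so we are done.

If $N=2$, then $\kappa=1$ and $g$ is $\beta$-H\"older with constant $C$. By
(\ref{conc}) the last term of (\ref{id}) is bounded by $C(h^\gamma+he)$. For the
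other term put $a'=a+f_r(a)x^r(s,t)$, so that $|a'-a|\leq Ch$ and
$|b-a'|\leq e+Ch^2$. The first pair of braces in (\ref{id}) contains
\[[f_j(b)-f_j(a')]+[f_j(a')-f_j(a)-Df_j(a)(a'-a)],\]
which is bounded by $C(e+h^2)+Ch^{\gamma-1}$. As $\gamma\leq3$, this term too
contributes at most $C(h^\gamma+he)$.
\end{proof}

\begin{lemma}\label{main}
For any $t_0<\dots<t_K$ and arbitrary values $y(t_0),\dots,y(t_K)$,
\[|J(t_0,t_K)|\leq C\sum_{k<K}|J(t_k,t_{k+1})|
+\frac{C}{\gamma-p}\,\omega(t_0,t_K)^{\gamma/p}.\]
\end{lemma}

\begin{proof}
Call the intervals $[t_l,t_{l+1}]$ {\em steps}, and let
$\delta=\omega(t_0,t_K)$. An interval $[t_k,t_m]$ made of two or more steps
contains a step with
$\omega(t_l)\leq\frac12(\omega(t_k)+\omega(t_m))\leq\omega(t_{l+1})$. Cutting at
$t_l$ and $t_{l+1}$ leaves this step and at most two other pieces, each with at
most half the $\omega$-length of $[t_k,t_m]$.

Start from $[t_0,t_K]$, and in each round cut in this way every piece which is
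not a step. After $i$ rounds at most $2^i$ pieces are not steps, and these have
$\omega$-length at most $2^{-i}\delta$. Let $S_i$ be the sum of $|J|$ over all
the pieces then present, and let $h_i=(2^{-i}\delta)^{1/p}$. Using Lemma
\ref{three} twice for each piece which is cut, we get
\[S_i\leq(1+C\kappa h_i^\kappa)S_{i+1}+C2^ih_i^\gamma.\]
After $K$ rounds only steps remain, so
\begin{equation}\label{iter}
|J(t_0,t_K)|=S_0\leq\exp\Big(C\sum_{i\geq0}\kappa h_i^\kappa\Big)
\Big(\sum_{k<K}|J(t_k,t_{k+1})|+C\sum_{i\geq0}2^ih_i^\gamma\Big).
\end{equation}
Finally $\sum_{i\geq0}2^{-i\sigma}\leq2/\sigma$ for $0<\sigma\leq1$. Hence
$\sum\kappa h_i^\kappa\leq2p\delta^{\kappa/p}\leq C$ and
$\sum2^ih_i^\gamma\leq2p\delta^{\gamma/p}/(\gamma-p)$.
\end{proof}

\begin{lemma}\label{mod}
Every solution, and every Euler approximation at the points of its partition,
satisfies
\begin{equation}\label{bd}
|J(s,t)|\leq\frac{C\,\omega(s,t)^{\gamma/p}}{\gamma-p},\qquad
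|y(t)-y(s)|\leq C\,\omega(s,t)^{1/p}+\frac{C\,\omega(s,t)}{\gamma-p}.
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma \ref{main} on $[s,t]$. The sum over the steps is zero for an Euler
approximation. For a solution it tends to zero with the mesh, because
$\theta(\delta)=o(\delta)$. This gives the first bound, and the second follows
since $|\Phi_{st}(a)-a|\leq C\omega(s,t)^{1/p}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thE}]
First let $f\in C_0^{\gamma-1}$. On any compact interval, take Euler
approximations with a common initial value and mesh tending to $0$, and
interpolate them linearly. By the second bound in (\ref{bd}) the sequence is
bounded and, as the mesh tends to $0$, equicontinuous. So a subsequence
converges uniformly. Since $\Phi_{st}(a)$ is continuous in $(s,t,a)$, the first
bound in (\ref{bd}) passes to the limit, which is therefore a solution. Note
also that solutions on adjacent intervals which agree at the common endpoint
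together form a solution. Indeed (\ref{bd}) and Lemma \ref{three} give
$J=O(\omega^{\gamma/p})$ across that point.

For general $f$, choose $f^{(R)}\in C_0^{\gamma-1}$ equal to $f$ on
$\{|y|\leq R+1\}$. For the successive integers $R>|y_0|$, continue the path by
a solution for $f^{(R)}$ until the first time $\tau_R$ at which $|y|=R$. This
produces a solution for $f$. If time $T$ is reached at some stage we are done.
Otherwise let $\tau=\lim\tau_R$. If $|y(t)|$ did not tend to infinity as
$t\to\tau$, there would be a fixed $R$ and arbitrarily short intervals $[s,t]$
on which $|y|\leq R$, with $|y(s)|\leq R-1$ and $|y(t)|=R$. This contradicts
(\ref{bd}) for $f^{(R)}$.
\end{proof}

\section{Uniqueness when $\gamma\geq p$}\label{un}

Let $f\in C_0^p$. Fix a smooth compactly supported function $\chi$ on $\R^n$
which equals $1$ on $\{|v|\leq2\}$. For $0<\E\leq1$ define coefficients on
$\R^{2n}$ by
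\[F^\E(y,v)=\chi(v)\left(f(y),\ \frac{f(y+\E v)-f(y)}{\E}\right).\]
Suppose $|v|\leq1$ and write $\tilde y=y+\E v$. Along the vector field $F^\E_r$
the points $y$ and $\tilde y$ have velocities $f_r(y)$ and $f_r(\tilde y)$, so
when $N=2$ we have
$(DF^\E_j)F^\E_r=(g_{rj}(y),\E^{-1}\{g_{rj}(\tilde y)-g_{rj}(y)\})$.
Consequently, if two functions $y,\tilde y$ have remainders $J,\tilde J$ for
$f$, then the remainder for $F^\E$ of $z=(y,(\tilde y-y)/\E)$ is
\begin{equation}\label{rem}
\left(J(s,t),\ \frac{\tilde J(s,t)-J(s,t)}{\E}\right)
\qquad\text{whenever }|\tilde y(s)-y(s)|\leq\E.
\end{equation}

\begin{lemma}\label{reg}
Let $f\in C_0^\rho$ with $p\leq\rho\leq N+1$, and let $G^\E=D^{N-1}F^\E$. There
is $B$, independent of $\E$, such that $|F^\E|\leq B$, $|G^\E|\leq B$ and
\[|G^\E(z)-G^\E(z')|\leq B\min\left(|z-z'|^{\rho-N},\ \E^{-1}|z-z'|\right)
\qquad(z\neq z').\]
\end{lemma}

\begin{proof}
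Since $\rho\geq N$, both $f$ and $D^{N-1}f$ are bounded and Lipschitz. This
gives the bound $B\E^{-1}|z-z'|$. It also bounds $F^\E$ and $G^\E$, since for
$N=2$ the derivatives of the difference quotient in $y$ and in $v$ are
$\E^{-1}\{Df(y+\E v)-Df(y)\}$ and $Df(y+\E v)$. If $\rho=N$ there is nothing
more to prove. If $\rho>N$, the second component of $F^\E$ is
\[\int_0^1Df(y+\lambda\E v)\,\chi(v)v\,d\lambda.\]
Here $\|Df\|_{\rho-1}<\infty$, the linear maps $(y,v)\mapsto y+\lambda\E v$
have norm at most $\sqrt2$, and $\chi(v)v$ is smooth with compact support. So
$\|F^\E\|_{\rho-1}$ is bounded independently of $\E$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thU}]
(a) Let $\tilde y\neq y$ be a second solution. Both are bounded, so we may
assume $f\in C_0^p$. For $m\geq1$ put
\[\E=2^{-m},\qquad\gamma_m=p+\frac{N+1-p}{m}.\]
Use Lemma \ref{reg} with $\rho=p$, and the inequality
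$\min(U,V)\leq U^{1-1/m}V^{1/m}$. As $\E^{-1/m}=2$, we find that $G^\E$ is
H\"older with exponent $\gamma_m-N$ and constant $2B$. Thus
\begin{equation}\label{unif}
\|F^\E\|_{\gamma_m-1}\leq2B\qquad\text{for all }m.
\end{equation}

For large $m$ let $s_m$ be the first time at which $|\tilde y-y|=2^{-m}$, and
let $\delta_m=\omega(s_{m+1},s_m)$. The times $s_m$ decrease, so
$\sum\delta_m\leq\omega(0,T)$. By (\ref{bd}) with $\gamma=N+1$, both $J$ and
$\tilde J$ are $O(\omega^{(N+1)/p})$. Hence, by (\ref{rem}),
$z=(y,(\tilde y-y)/\E)$ is a solution for $F^\E$ on $[s_{m+1},s_m]$. The norm of
its second component goes from $\frac12$ to $1$ on this interval. So Lemma
\ref{mod}, applied to $F^\E$ and $\gamma_m$, gives
\begin{equation}\label{dbl}
\tfrac12\leq C\big(\delta_m^{1/p}+m\delta_m\big),
\end{equation}
where $C$ is independent of $m$ by (\ref{unif}). Since $\delta_m\to0$, it
follows that $\delta_m\geq1/(4Cm)$ for all large $m$. This contradicts
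$\sum\delta_m<\infty$.

(b) Let $R=\max|y|$ and replace $f$ by a member of $C_0^p$ which agrees with it
on the ball of radius $R+2$. By the first paragraph of the proof of Theorem
\ref{thE}, every sequence of Euler approximations with mesh tending to $0$ has
a subsequence converging uniformly to a solution. By (a) the limit is $y$. So
the approximations converge to $y$ as the mesh tends to $0$. For small mesh
they stay in the ball of radius $R+1$, and so are also the approximations for
the original $f$.
\end{proof}

\noindent
{\bf Remark 1.} For $2\leq p<3$, Remark 5 of \cite{da} extends uniqueness to
drivers with $|x(s,t)|\leq H(\omega(s,t))$ and
$|A^{rj}(s,t)|\leq H(\omega(s,t))^2$ on short intervals, where
$H(\delta)=(\delta\log\log\frac1\delta)^{1/p}$. This is the form used there for
Brownian motion, and our proof gives it too. We may work on an interval so
short that $H$ is increasing on the range of $\omega(s,t)$. Lemma \ref{three}
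used only that $h$ is bounded, that $|x|\leq h$ and that $|A^{rj}|\leq h^2$.
Hence (\ref{iter}) holds with $h_i=H(2^{-i}\delta)$, and $\sum h_i\leq C$. With
$\sigma=(\gamma-p)/p$, the inequality
$\log(l+4)\leq(1+l\sigma)\log(4/\sigma)$ gives
\[\sum_i2^ih_i^\gamma\leq\delta\sum_{l\geq0}2^{-l\sigma}(\log(l+4))^{1+\sigma}
\leq C\delta\,\sigma^{-1}\log(4/\sigma).\]
The path $z$ is still a solution, as $J$ and $\tilde J$ are $O(\omega^{3/p'})$
for $p<p'<3$. So (\ref{dbl}) becomes
$\frac12\leq C(H(\delta_m)+\delta_m\,m\log m)$, which again contradicts
$\sum\delta_m<\infty$.

\medskip\noindent
{\bf Relation to earlier proofs.}

The closest argument is Davie's own. From \cite{da} come the identity
(\ref{id}), the cut at a middle step, existence by compactness, and the
contradiction drawn from doubling times which dominate a harmonic series. The
observation in \cite{da} that the derivative of the scheme with respect to
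$y_0$ obeys a scheme of the same type is the limiting case $\E=0$ of
(\ref{rem}). Inequalities of the shape of Lemma \ref{three}, with a factor close
to $1$, are basic to the work of Bailleul \cite{ba} and of Brault and Lejay
\cite{bl}. Doubling the variables and magnifying the diagonal is a known device
for rough partial differential equations \cite{bg,dght}. Letting an exponent
approach its critical value, while following the growth of a constant, is
Yudovich's method \cite{yu}.

What is new, as far as I know, is the reduction of uniqueness for $f\in C^p$ to
the bound (\ref{bd}) for one solution. The proof of Theorem 3.6 of \cite{da}
needs that bound as well. It then proves two four-point Taylor inequalities,
subtracts two copies of (\ref{id}), estimates the resulting terms, and solves a
second recursion over scales for $\tilde J-J$. All of this is replaced by Lemma
\ref{reg}, a statement about difference quotients in which the driving path
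does not appear. Later treatments of the borderline case, in wider settings,
are in \cite[Chapter 10]{fv} and \cite{fhl}. Even for $\gamma>p$, we avoid the
contraction estimates for controlled paths of \cite{gu,fh}, the separate
difference estimates of \cite{cgz}, the second induction for derivatives in
\cite{ba}, and the four-point controls of \cite{bl}.

The reduction relies on (\ref{conc}), which makes Lemma \ref{three} linear in
$J$. The induction in \cite{da} closes only on intervals satisfying a smallness
condition, and as $\gamma\to p$ these become too short to yield (\ref{dbl}). A
linear inequality can simply be iterated, with no such condition. It also
applies to arbitrary values $y(t_k)$, so solutions and Euler approximations are
covered at once.

\section{Rate of convergence of Euler approximations}\label{ra}

When $\gamma>p$, the same doubling argument gives the error bounds of
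\cite[Remarks 1 and 3, and section 7]{da}.

\begin{prop}
Suppose $p<\gamma\leq N+1$ and $f\in C^\gamma$, and let $y$ solve (\ref{eq}) on
$[0,t]$. There is $M$ such that, for all sufficiently fine partitions
$0=t_0<\dots<t_K=t$ and all $m\leq K$,
\[|y_m-y(t_m)|\leq M\sum_{k<m}\omega(t_k,t_{k+1})^{(N+1)/p}.\]
\end{prop}

\begin{proof}
Put $e_k=|y_k-y(t_k)|$. By Theorem \ref{thU}(b) we may assume that
$f\in C_0^\gamma$ and that all $e_k\leq1$. Fix $m$ with $e_m>0$, and let $E$ be
the sum in the statement. Constants may now depend on $\gamma$. By Lemma
\ref{reg}, $\|F^\E\|_{\gamma-1}\leq B$ for all $\E\in(0,1]$.

For $0<\E\leq e_m$ let $l(\E)$ be the first index $l$ with $e_l\geq\E$, so that
$1\leq l(\E)\leq m$. Apply Lemma \ref{main} to $F^\E$ and the values
\[z(t_k)=\big(y(t_k),(y_k-y(t_k))/\E\big),\qquad l(\E/2)-1\leq k\leq l(\E).\]
The second component has norm less than $\frac12$ at the first of these points,
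at least $1$ at the last, and less than $1$ before the last. By (\ref{rem}), and
(\ref{bd}) for $y$ with $N+1$ in place of $\gamma$, the sum over the steps is
at most $CE/\E$. Therefore
\[\tfrac12\leq C_1\big(E/\E+\omega(t_{l(\E/2)-1},t_{l(\E)})^{1/p}\big),\]
with $C_1$ independent of $\E$, $m$ and the partition.

Let $c=\frac12(4C_1)^{-p}$, and suppose every step has $\omega$-length at most
$c$. Then $\E\geq4C_1E$ implies $\omega(t_{l(\E/2)},t_{l(\E)})\geq c$. For
$\E=e_m,e_m/2,e_m/4,\dots$ these intervals do not overlap, so at most
$\omega(0,T)/c$ of these values of $\E$ are $\geq4C_1E$. Hence
$e_m\leq2^{\omega(0,T)/c}\,4C_1E$.
\end{proof}

\end{document}
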